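\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{exttheo}{Theorem}
\renewcommand{\theexttheo}{\Alph{exttheo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Strichartz estimates with a potential outside an obstacle]
{A short proof of global Strichartz estimates with a potential outside a non-trapping obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

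\begin{document}

\begin{abstract}
Duyckaerts and Yang showed that, outside a non-trapping obstacle, local Strichartz estimates for the wave and Schr\"odinger equations yield global ones in the presence of a large short-range potential. We give a shorter proof, with the same hypotheses and conclusions. The limiting absorption principle is replaced by one inequality at real energies, obtained from a family of radial multipliers and Rellich's compactness theorem. Zero, bounded and large energies are treated together.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $N\ge3$, a compact obstacle $K\subset\R^N$ whose boundary is of class $C^2$, and a real potential $V$. On $\Omega=\R^N\setminus K$, let $\Delta_D$ be the Dirichlet Laplacian and $L=-\Delta_D+V$, both with domain $D=H^2(\Omega)\cap H^1_0(\Omega)$. This note concerns the wave equation
\begin{equation}\label{wave}
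\partial_t^2u+Lu=f,\qquad \vec u(0)\in\HH:=\dot H^1_0(\Omega)\times L^2(\Omega),
\end{equation}
where $\vec u=(u,\partial_tu)$, and the Schr\"odinger equation
\begin{equation}\label{LS}
i\partial_t\varphi-L\varphi=\psi,\qquad \varphi(0)=\varphi_0\in L^2(\Omega).
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $L^pL^q=L^p(\R,L^q(\Omega))$, $\jx=(1+|x|^2)^{1/2}$ and $\Omega_R=\Omega\cap\{|x|<R\}$. The space $\dot H^1_0$ is the completion of $C_0^\infty(\Omega)$ for the norm $\|\nabla u\|$. Its elements satisfy Hardy's inequality $\|\jx^{-1}u\|\lesssim\|\nabla u\|$.

The model for what follows is the classical result on the whole space (see \cite{KT} and its references).

\begin{exttheo}\label{T:free}
Let $\Omega=\R^N$, $V=0$, $2<p\le\infty$ and $2\le q<\infty$. If
\begin{equation}\label{admW}
\frac1p+\frac Nq=\frac N2-1,
\end{equation}
the solutions of \eqref{wave} with $f=0$ satisfy $\|u\|_{L^pL^q}\lesssim\|\vec u(0)\|_{\HH}$. If
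\begin{equation}\label{admS}
\frac2p+\frac Nq=\frac N2,
\end{equation}
then $\|e^{it\Delta}\varphi_0\|_{L^pL^q}\lesssim\|\varphi_0\|$.
\end{exttheo}

For waves outside a non-trapping obstacle and $V=0$, the passage from local to global estimates is due to Smith and Sogge \cite{SS}, Burq \cite{Bu} and Metcalfe \cite{Me}. Large potentials on $\R^N$ were treated, for the Schr\"odinger equation, by Rodnianski and Schlag \cite{RoS}. Duyckaerts and Yang \cite{DY} handled an obstacle and a potential together, under the following hypotheses.

\begin{assumption}\label{A:K}
For every $\chi\in C_0^\infty(\R^N)$,
\[
\sup_{\im z\ne0}\sqrt{1+|z|}\,\|\chi(-\Delta_D-z)^{-1}\chi\|_{L^2\to L^2}<\infty .
\]
\end{assumption}

\begin{assumption}\label{A:V}
$V\in C(\overline\Omega,\R)$, and $|V(x)|\lesssim\jx^{-\alpha}$ for some $\alpha>2$.
\end{assumption}

\begin{assumption}\label{A:0}
Zero is neither an eigenvalue nor a resonance: if $v\in H^2_{\loc}(\overline\Omega)$ vanishes on $\partial\Omega$, $(-\Delta+V)v=0$ and $\jx^{-1}v\in L^2(\Omega)$, then $v=0$.
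\end{assumption}

Let $P_c$ be the orthogonal projection of $L^2(\Omega)$ onto the continuous subspace of $L$. It extends to $\dot H^1_0$ (Lemma \ref{L:energy}), and we let it act on pairs componentwise. We begin with the wave equation.

\begin{assumption}\label{A:W}
The pair $(p,q)\in(2,\infty]\times[2,\infty)$ satisfies \eqref{admW}. For some $R_*$ with $K\subset\{|x|\le R_*-1\}$, the solutions of $(\partial_t^2-\Delta_D)u=0$ with data supported in $\{|x|\le R_*\}$ obey $\|u\|_{L^p([0,1],L^q)}\lesssim\|\vec u(0)\|_{\HH}$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 1.6]{DY}}]\label{T:wave}
Under Assumptions \ref{A:K}--\ref{A:W}, every solution of \eqref{wave} with $f\in L^1L^2$ satisfies
\[
\|P_cu\|_{L^pL^q}+\|P_c\vec u\|_{L^\infty(\R,\HH)}\lesssim\|P_c\vec u(0)\|_{\HH}+\|P_cf\|_{L^1L^2}.
\]
\end{theorem}

The statement for the Schr\"odinger equation is parallel.

\begin{assumption}\label{A:S}
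The pair $(p,q)\in(2,\infty]\times[2,\infty)$ satisfies \eqref{admS}. For some $\chi\in C_0^\infty(\R^N)$ equal to $1$ near $K$, one has $\|\chi e^{it\Delta_D}\varphi_0\|_{L^p([0,1],L^q)}\lesssim\|\varphi_0\|$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 1.8]{DY}}]\label{T:LS}
Suppose that Assumptions \ref{A:K}--\ref{A:0} hold, and that $(p_1,q_1)$ and $(p_2,q_2)$ both satisfy Assumption \ref{A:S}. Then every solution of \eqref{LS} with $\psi\in L^{p_2'}L^{q_2'}$ satisfies
\[
\|P_c\varphi\|_{L^{p_1}L^{q_1}}\lesssim\|P_c\varphi_0\|+\|P_c\psi\|_{L^{p_2'}L^{q_2'}}.
\]
\end{theorem}

Our purpose is to give a simpler proof of these two theorems. As usual, they are deduced from weighted $L^2$ bounds in space and time. We need these bounds only for the homogeneous equations. For $|\sigma|\le1$, let $H^\sigma_D$ be the space with norm $\|(1-\Delta_D)^{\sigma/2}\cdot\|$. These spaces form the complex interpolation scale through $H^{-1}$, $L^2$ and $H^1_0$.

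\begin{theorem}\label{T:L2}
Suppose that Assumptions \ref{A:K}--\ref{A:0} hold, and let $s>1/2$, $\nu>1$. If $u$ solves \eqref{wave} with $f=0$ and $\vec u(0)\in P_c\HH$, and if $\varphi_0\in P_cL^2$, then
\begin{gather}
\label{LE}
\|\jx^{-s}\nabla_{t,x}u\|_{L^2L^2}+\|\jx^{-s-1}u\|_{L^2L^2}\lesssim\|\vec u(0)\|_{\HH},\\
\label{smooth}
\|\jx^{-\nu}e^{-itL}\varphi_0\|_{L^2(\R,H_D^{1/2})}\lesssim\|\varphi_0\|.
\end{gather}
\end{theorem}

In \cite{DY}, bounds of this kind come from a uniform estimate on $(L-z)^{-1}$ for non-real $z$. Its proof starts from resolvent and uniform Sobolev estimates on $\R^N$, transfers them to $\Omega$, and adds the potential by Fredholm theory. The hard part is to show that a certain limit solution decays. This takes the Agmon--H\"ormander theory of radiation conditions at positive energy, and an iteration of the Stein--Weiss inequality at zero energy. For the wave equation, \cite{DY} also uses the global estimates of \cite{SS,Bu}.

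None of these ingredients is used here. We estimate $u\in D$ in terms of $(L-\lambda)u$ for \emph{real} $\lambda\ge0$, with a multiplier that behaves like $\min(r,\rho)\partial_r$. The point is that the compact remainder in the resulting inequality \emph{does not depend on $\rho$} (Lemma \ref{L:mult}). When the remainder is removed by contradiction, we can therefore let $\rho\to\infty$, and the limit solution has finite energy at once. It is then excluded by Assumption \ref{A:0} or by the following classical fact, which \cite{DY} also needs.

\begin{exttheo}\label{T:Kato}
Let $\Omega$ be connected, let $V$ satisfy Assumption \ref{A:V}, and let $\lambda>0$. If $v\in L^2(\Omega)\cap H^2_{\loc}(\Omega)$ and $(-\Delta+V)v=\lambda v$, then $v=0$.
\end{exttheo}

Indeed, $v$ vanishes for large $|x|$ by Kato's theorem \cite{Ka59}, and then everywhere by unique continuation; see \cite[Section XIII.13]{RS}. Apart from textbook functional analysis and elliptic theory, Theorems \ref{T:free} and \ref{T:Kato} are the only results that we quote.

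The individual tools are not new. The spherical energy of Section \ref{S:real} goes back to \cite{Ka59}, and we use it as in \cite{CV,Da}; see also \cite{RT}. Morawetz multipliers depending on a scale appear in \cite{PV}. Commutator proofs of smoothness go back to Putnam, Kato and Lavine (see \cite{La}), and exterior multipliers are combined with non-trapping and compactness in \cite{MMT,MST}. Applying a cutoff resolvent bound only to compactly supported functions is the idea of \cite{BZ}. Lemma \ref{L:Fourier} is a form of Kato's criterion for smoothness \cite{Ka66}. The way we pass from Theorem \ref{T:L2} to Strichartz estimates follows \cite{SS,Bu,ST,BGT,RoS,DY}. Our contribution is the route to Theorem \ref{T:L2} through Lemma \ref{L:mult} and Proposition \ref{P:main}.

\begin{remark}
We do not reprove the resolvent bound \cite[Proposition 2.1]{DY}, nor the weighted $L^2$ estimates with a source term in \cite[Theorem 1.10]{DY}. These intermediate results are no longer needed. For recent work on resolvent bounds with a potential outside an obstacle, see \cite{LSV}.
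\end{remark}

Section \ref{S:real} contains the inequality at real energies. Sections \ref{S:wave} and \ref{S:LS} apply it to the wave and Schr\"odinger equations. Appendix \ref{App:CK} proves the form of the Christ--Kiselev lemma that we use. Appendix \ref{App:loss}, on which nothing else depends, recovers the variant of Theorem \ref{T:LS} with loss of derivatives.

From now on Assumptions \ref{A:K}--\ref{A:0} are in force. Since \eqref{LE} and \eqref{smooth} become stronger as $s$ and $\nu$ decrease, we may fix
\begin{equation}\label{param}
0<\delta<\alpha-2,\qquad s=\frac{1+\delta}2,\qquad \nu=s+\frac12,\qquad\text{so that}\quad 2\nu=2s+1<\alpha .
\end{equation}

\section{A uniform estimate at real energies}\label{S:real}

For $\lambda\ge0$, set
\[
e_\lambda(u)=|\nabla u|^2+\lambda|u|^2+\jx^{-2}|u|^2,\qquad
\|u\|_\lambda^2=\int_\Omega\jx^{-2s}e_\lambda(u)\,dx .
\]

\begin{proposition}\label{P:main}
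There is $C>0$ such that, for all $\lambda\ge0$ and $u\in D$,
\[
\|u\|_\lambda^2\le C\|f\|\big(\|f\|+\|\nabla u\|\big),\qquad\text{where } f=(L-\lambda)u.
\]
\end{proposition}

\subsection{Two consequences of the non-trapping assumption}

Assumption \ref{A:K} enters only through the following two facts.

First, $\Omega$ is connected. Otherwise it would have a bounded component, and a Dirichlet eigenfunction of that component would violate Assumption \ref{A:K}.

Second, if $\phi\in D$ is supported in $\{|x|\le R\}$ and $\lambda\ge0$, then
\begin{equation}\label{inner}
\|\nabla\phi\|^2+(1+\lambda)\|\phi\|^2\le C_R\|(\Delta+\lambda)\phi\|^2 .
\end{equation}
To bound the second term, take $\chi=1$ on $\{|x|\le R\}$, write $\phi=\chi(\Delta_D+z)^{-1}\chi(\Delta+z)\phi$, and let $z\to\lambda$. For the first, use $\|\nabla\phi\|^2\le\lambda\|\phi\|^2+\|(\Delta+\lambda)\phi\|\,\|\phi\|$.

\begin{remark}\label{R:free}
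Our proof of Theorem \ref{T:L2} will therefore also apply to $-\Delta_D$ on $\Omega$ and to $-\Delta$ on $\R^N$. Indeed, \eqref{inner} on $\R^N$ follows from \eqref{inner} on $\Omega$ by translating the ball $\{|x|\le R\}$ away from $K$. Moreover, Assumption \ref{A:0} always holds when $V=0$. If $v$ is as in that assumption and $\chi_R=\chi(\cdot/R)$, with $\chi\in C_0^\infty$ real and equal to $1$ near $0$, then $\|\nabla(\chi_Rv)\|=\|v\nabla\chi_R\|\to0$ as $R\to\infty$. Hence $v=0$ by Hardy's inequality.
\end{remark}

\subsection{A family of multipliers}

For $\rho\ge1$ and $r=|x|$, let
\[
a_\rho(r)=r\big(1+(r/\rho)^\delta\big)^{-1/\delta},\qquad
m_\rho(r)=a_\rho'(r)=\big(1+(r/\rho)^\delta\big)^{-1-1/\delta}.
\]
The weight $m_\rho$ is decreasing in $r$. As $\rho$ goes from $1$ to $\infty$, it increases from $m_1\approx\jx^{-2s}$ to $1$. Furthermore,
\begin{equation}\label{weights}
a_\rho\le\rho,\qquad r\,m_\rho\le a_\rho\le r(1+r^\delta)\,m_\rho ,
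\end{equation}
and on compact subsets of $(0,\infty)$ each derivative of $a_\rho$ is bounded uniformly in $\rho$.

\begin{lemma}\label{L:mult}
There are $C,R>0$ such that, for all $\rho\ge1$, $\lambda\ge0$ and $u\in D$,
\begin{equation}\label{mult}
\int_\Omega m_\rho\,e_\lambda(u)\le C\rho\,\|f\|\big(\|f\|+\|\nabla u\|\big)+C\|u\|_{L^2(\Omega_R)}^2,
\qquad f=(L-\lambda)u.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\rho$. All implicit constants are independent of $\rho$, $\lambda$ and $u$. Choose $R_0\ge1$ with $K\subset\{|x|<R_0\}$, and a smooth nondecreasing function $\zeta$ equal to $0$ for $r\le R_0$ and to $1$ for $r\ge R_0+1$. Put $h=-(\Delta+\lambda)u=f-Vu$ and
\[
\RR=\int_\Omega a|h|\big(|\nabla u|+\jx^{-1}|u|\big)+\int_{\Omega_{R_0+2}}\big(|h|^2+|u|^2\big).
\]

\noindent\emph{Step 1. Away from the obstacle.} We show that
\begin{equation}\label{outer}
\int_{|x|>R_0+1}m\,e_\lambda(u)\lesssim\RR .
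\end{equation}
The boundary condition plays no role here, and both sides are continuous on $H^2(\Omega)$ because $a$ is bounded. We may thus assume that $u$ is smooth and vanishes for large $r$.

For $r\ge R_0$, view $w(r)=r^{\frac{N-1}2}u(r\,\cdot)$ and $g(r)=r^{\frac{N-1}2}h(r\,\cdot)$ as elements of $L^2(S^{N-1})$, whose norm and scalar product we denote by $|\cdot|$ and $(\cdot,\cdot)$ in this step. Then
\[
w''+\lambda w-r^{-2}\Lambda w=-g,\qquad \Lambda=-\Delta_{S^{N-1}}+\tfrac{(N-1)(N-3)}4\ge0 .
\]
Let $W=r^{-2}(\Lambda w,w)\ge0$, and define
\[
E=|w'|^2+\lambda|w|^2+W,\qquad F=|w'|^2+\lambda|w|^2-W.
\]
The equation gives
\[
F'=\frac2rW-2\re(g,w'),\qquad \frac12(|w|^2)''=2|w'|^2-F-\re(g,w).
\]
Since $2a/r-m\ge m$ by \eqref{weights}, it follows that
\[
mE\le(aF)'+2a|(g,w')|,\qquad -F\le\tfrac12(|w|^2)''+|(g,w)| .
\]
Integrate the first inequality against $\zeta$. This produces the term $-\int\zeta'aF$, to which we apply the second inequality, as $\zeta'a\ge0$. We obtain
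\begin{equation}\label{radial}
\int\zeta mE\,dr\le\int\Big(\tfrac12(\zeta'a)''|w|^2+\zeta'a|(g,w)|+2\zeta a|(g,w')|\Big)dr\lesssim\RR .
\end{equation}

Next let $y(r)=\zeta(r-1)w(r)$. As $m$ is decreasing,
\[
(m|y|^2/r)'\le-m|y|^2/r^2+2m|y||y'|/r .
\]
Integration and the Cauchy--Schwarz inequality give $\int m|y|^2r^{-2}\,dr\le4\int m|y'|^2\,dr$, which is $\lesssim\RR$ by \eqref{radial}. Hence $\int_{R_0+1}^\infty m(E+r^{-2}|w|^2)\,dr\lesssim\RR$. This proves \eqref{outer}, because $\int_{|x|=r}e_\lambda(u)\,dS\lesssim E+r^{-2}|w|^2$.

\smallskip
\noindent\emph{Step 2. Near the obstacle.} Apply \eqref{inner} to $\phi=(1-\zeta(|x|-1))u$, which equals $u$ on $\Omega_{R_0+1}$. We get
\[
\int_{\Omega_{R_0+1}}e_\lambda(u)\lesssim\int_{\Omega_{R_0+2}}\big(|h|^2+|u|^2\big)+\int_{R_0+1<|x|<R_0+2}|\nabla u|^2 .
\]
The last term is controlled by \eqref{outer}, since $m\ge m_1\gtrsim1$ on the annulus. Thus
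\[
M^2:=\int_\Omega m\,e_\lambda(u)\lesssim\RR.
\]

\noindent\emph{Step 3. The potential.} Insert $h=f-Vu$ into $\RR$. By $a\le\rho$ and Hardy's inequality, the contribution of $f$ is $\lesssim\rho\|f\|\|\nabla u\|+\|f\|^2$. By \eqref{weights}, $a|V|\lesssim m\jx^{-1-\kappa}$ with $\kappa=\alpha-2-\delta>0$. Hence, uniformly in $R\ge R_0+2$,
\begin{align*}
\int_\Omega a|Vu|\big(|\nabla u|+\jx^{-1}|u|\big)
&\lesssim M\Big(\int_\Omega m\jx^{-2-2\kappa}|u|^2\Big)^{1/2}\\
&\le R^{-\kappa}M^2+M\|u\|_{L^2(\Omega_R)} .
\end{align*}
The remaining terms of $\RR$ are $\lesssim\|u\|^2_{L^2(\Omega_R)}$. Since $M<\infty$, a large choice of $R$, independent of $\rho$ and $\lambda$, gives \eqref{mult}.
\end{proof}

\subsection{Proof of Proposition \ref{P:main}}

By \eqref{mult} with $\rho=1$, it suffices to prove $\|u\|^2_{L^2(\Omega_R)}\lesssim\|f\|(\|f\|+\|\nabla u\|)$. If this fails, there are $\lambda_n\ge0$ and $u_n\in D$ such that, with $f_n=(L-\lambda_n)u_n$,
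\[
\|u_n\|_{L^2(\Omega_R)}=1,\qquad \|f_n\|\big(\|f_n\|+\|\nabla u_n\|\big)\to0 .
\]
Lemma \ref{L:mult} then gives
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\int_\Omega m_\rho\,e_{\lambda_n}(u_n)\le C\qquad\text{for every }\rho\ge1 .
\end{equation}
Taking $\rho=1$, we see that $\lambda_n=\lambda_n\|u_n\|_{L^2(\Omega_R)}^2$ is bounded, and that $u_n$ is bounded in each $H^1(\Omega_r)$. Along a subsequence, $\lambda_n\to\lambda\ge0$, and $u_n\to v$ weakly in $H^1(\Omega_r)$ and strongly in $L^2(\Omega_r)$ for all $r$. Thus $v\neq0$, $v$ vanishes on $\partial\Omega$, and $(-\Delta+V)v=\lambda v$ since $f_n\to0$. By elliptic regularity, $v\in H^2_{\loc}(\overline\Omega)$.

By \eqref{limsup} and weak lower semicontinuity, $\int m_\rho e_\lambda(v)\le C$ for all $\rho$. Letting $\rho\to\infty$, we find
\[
\int_\Omega\big(|\nabla v|^2+\lambda|v|^2+\jx^{-2}|v|^2\big)\le C .
\]
This contradicts Assumption \ref{A:0} if $\lambda=0$, and Theorem \ref{T:Kato} if $\lambda>0$. \qed

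\section{Estimates for the wave equation}\label{S:wave}

\subsection{Coercivity of the energy}

Let $Q(u,v)=\int_\Omega(\nabla u\cdot\nabla\bar v+Vu\bar v)$. This is a bounded form on $\dot H_0^1$.

\begin{lemma}\label{L:energy}
The projection $P_c$ equals $\mathbf 1_{(0,\infty)}(L)$ and extends to a bounded operator on $\dot H^1_0$. For $u\in P_c\dot H^1_0$, one has $Q(u,u)\approx\|\nabla u\|^2$.
\end{lemma}

\begin{proof}
By Hardy's inequality, Rellich's theorem and $\alpha>2$, multiplication by $|V|^{1/2}$ is compact from $\dot H^1_0$ to $L^2$. So $Q$ is represented on $\dot H^1_0$ by $1+\mathcal V$, with $\mathcal V$ compact and self-adjoint. By Assumption \ref{A:0}, $1+\mathcal V$ is injective, hence invertible.

A subspace on which $Q$ is negative definite has finite dimension. The negative spectral subspace of $L$ therefore has a finite orthonormal basis of eigenfunctions, $LY_j=-\mu_jY_j$. There is no eigenvalue in $[0,\infty)$, by Assumption \ref{A:0} and Theorem \ref{T:Kato}. Thus $P_c=\mathbf 1_{(0,\infty)}(L)$, and the formula
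\[
P_cu=u+\sum_j\mu_j^{-1}Q(u,Y_j)Y_j
\]
extends it to $\dot H^1_0$. The range of this extension is $Q$-orthogonal to the $Y_j$, and $Q\ge0$ on it by density. For $u$ in the range, the invertibility of $1+\mathcal V$ and the Cauchy--Schwarz inequality for $Q$ give
\[
\|\nabla u\|\lesssim\sup_{\|\nabla v\|\le1}|Q(u,v)|=\sup_{\|\nabla v\|\le1}|Q(u,P_cv)|\lesssim Q(u,u)^{1/2}.\qedhere
\]
\end{proof}

When $f=0$, the energy $Q(u,u)+\|\partial_tu\|^2$ of a solution of \eqref{wave} is conserved. Hence
\begin{equation}\label{energy}
\|\vec u\|_{L^\infty(\R,\HH)}\lesssim\|\vec u(0)\|_{\HH}\qquad\text{if } f=0,\ \vec u(0)\in P_c\HH .
\end{equation}
Let $\DD\subset D$ be the space of functions whose spectral support for $L$ is a compact subset of $(0,\infty)$. It is dense in $P_cL^2$ and in $P_cH^1_0$, hence in $P_c\dot H^1_0$. So it is enough to prove all estimates on the homogeneous equations for data in $\DD$.

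\subsection{Local energy decay}

Suppose that $\phi$ has spectral support in $[\lambda,\lambda+\ell]$, where $0<\ell\le3\min(\lambda,\sqrt\lambda)$. Then $\|(L-\lambda)\phi\|\le\ell\|\phi\|$, and $\|\nabla\phi\|\lesssim\sqrt\lambda\|\phi\|$ by Lemma \ref{L:energy}. Proposition \ref{P:main} gives
\begin{equation}\label{window}
\|\phi\|_\lambda^2\lesssim\ell\sqrt\lambda\,\|\phi\|^2 .
\end{equation}
The next lemma converts this into a bound in time.

\begin{lemma}\label{L:Fourier}
Let $H=L$ or $H=\sqrt L$, acting on $P_cL^2$, and let $A$ be a bounded operator from $H_0^1$ to a Hilbert space $Y$. For $\phi\in\DD$ and $\eps>0$, put $\phi_j=\mathbf 1_{[j\eps,(j+1)\eps)}(H)\phi$. Then
\[
\int_\R\|Ae^{itH}\phi\|_Y^2\,dt\le\liminf_{\eps\to0}\frac{2\pi}\eps\sum_{j\ge1}\|A\phi_j\|_Y^2 .
\]
\end{lemma}

\begin{proof}
For small $\eps$ we have $\phi_0=0$. By the spectral theorem, the finite sum $u_\eps(t)=\sum_{j\ge1}e^{ij\eps t}\phi_j$ tends to $e^{itH}\phi$ in $H^1_0$ for each $t$. By Parseval's identity,
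\[
\int_{-\pi/\eps}^{\pi/\eps}\|Au_\eps(t)\|_Y^2\,dt=\frac{2\pi}\eps\sum_{j\ge1}\|A\phi_j\|_Y^2 .
\]
Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{LE}]
Take $H=\sqrt L$, $\eps\le1$ and $j\ge1$. Estimate \eqref{window} applies to $\phi_j$ with $\lambda=(j\eps)^2$ and $\ell=3\eps\sqrt\lambda$, and reads $\|\phi_j\|_\lambda^2\lesssim\eps\lambda\|\phi_j\|^2$. Hence
\[
\|\jx^{-s}\phi_j\|^2\lesssim\eps\|\phi_j\|^2,\qquad
\|\jx^{-s}\nabla\phi_j\|^2+\|\jx^{-s-1}\phi_j\|^2\lesssim\eps\|H\phi_j\|^2 .
\]
Lemma \ref{L:Fourier} and orthogonality yield
\begin{gather*}
\|\jx^{-s}e^{itH}\phi\|_{L^2L^2}\lesssim\|\phi\|,\\
\|\jx^{-s}\nabla e^{itH}\phi\|_{L^2L^2}+\|\jx^{-s-1}e^{itH}\phi\|_{L^2L^2}\lesssim\|H\phi\| .
\end{gather*}
A solution with data $(u_0,u_1)\in\DD^2$ has the form $u=\sum_\pm e^{\pm itH}\phi_\pm$, where $\phi_\pm=\frac12(u_0\mp iH^{-1}u_1)\in\DD$ and $\|H\phi_\pm\|\lesssim\|\vec u(0)\|_\HH$. Apply the first bound to $H\phi_\pm$ and the second to $\phi_\pm$.
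\end{proof}

\subsection{Proof of Theorem \ref{T:wave}}

The projection $P_c$ commutes with the flow. By Duhamel's formula, Minkowski's inequality and \eqref{energy}, it suffices to show that $\|u\|_{L^pL^q}\lesssim\|\vec u(0)\|_\HH$ when $f=0$ and $\vec u(0)\in\DD^2$. Fix $\theta\in C_0^\infty(\{|x|<R_*\})$ equal to $1$ near $K$.

\smallskip
\noindent\emph{Step 1. Away from the obstacle.} On $\R\times\R^N$, the function $z=(1-\theta)u$ solves
\[
(\partial_t^2-\Delta)z=G:=[\Delta,\theta]u-(1-\theta)Vu .
\]
Since $2s+1<\alpha$, \eqref{LE} gives $\|\jx^sG\|_{L^2L^2}\lesssim\|\vec u(0)\|_\HH$. Let $U(t)$ be the free wave group, which is unitary on $X=(\dot H^1\times L^2)(\R^N)$. Then
\[
\vec z(t)=U(t)\big(\vec z(0)+\Phi(t)\big),\qquad\Phi(t)=\int_0^tU(-\tau)(0,G(\tau))\,d\tau ,
\]
and $\|\vec z(0)\|_X\lesssim\|\vec u(0)\|_\HH$ by Hardy's inequality. For any free wave $v$,
\[
\big(\Phi(t_2)-\Phi(t_1),\vec v(0)\big)_X=\int_{t_1}^{t_2}\!\int_{\R^N}G\,\overline{\partial_tv}\,dx\,d\tau .
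\]
So \eqref{LE} on $\R^N$ (Remark \ref{R:free}) implies $\|\Phi(t_2)-\Phi(t_1)\|_X\lesssim\|\jx^sG\|_{L^2((t_1,t_2),L^2)}$. As $p>2$, Theorem \ref{T:free} and Lemma \ref{L:CK} give $\|z\|_{L^pL^q}\lesssim\|\vec u(0)\|_\HH$.

\smallskip
\noindent\emph{Step 2. Near the obstacle.} Take $\eta\in C_0^\infty((0,1))$ equal to $1$ on $[\frac14,\frac34]$, and set $\eta_k(t)=\eta(t-k)$ for $k\in\frac12\Z$. Since $\ell^2\subset\ell^p$, every function $v$ satisfies
\begin{equation}\label{sum}
\|v\|_{L^pL^q}^2\le\sum_k\|\eta_kv\|^2_{L^pL^q}.
\end{equation}
The function $\eta_k\theta u$ has zero data at $t=k$, and
\[
(\partial_t^2-\Delta_D)(\eta_k\theta u)=G_k:=\eta_k''\theta u+2\eta_k'\theta\partial_tu-\eta_k\big(\theta Vu+[\Delta,\theta]u\big).
\]
Both $\eta_k\theta u$ and $G_k$ are supported in $[k,k+1]\times\{|x|\le R_*\}$. Duhamel's formula, Minkowski's inequality and Assumption \ref{A:W} give
\[
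\|\eta_k\theta u\|_{L^pL^q}\lesssim\|G_k\|_{L^1L^2}\lesssim\big\||\nabla_{t,x}u|+|u|\big\|_{L^2([k,k+1]\times\Omega_{R_*})}.
\]
By \eqref{sum} and \eqref{LE}, $\|\theta u\|_{L^pL^q}\lesssim\|\vec u(0)\|_\HH$. \qed

\section{Estimates for the Schr\"odinger equation}\label{S:LS}

\subsection{The smoothing effect}

Recall that $2\nu=2s+1$. We have $\sqrt{\lambda(1+\lambda)}\,\jx^{-1}\le2(\lambda+\jx^{-2})$ and $\|\nabla(\jx^{-\nu}u)\|\lesssim\|u\|_\lambda$. These give the cases $\sigma=0$ and $\sigma=1$ of
\[
\sqrt\lambda\,\|\jx^{-\nu}u\|_{H^\sigma_D}^2\lesssim(1+\lambda)^{\sigma-\frac12}\|u\|_\lambda^2,\qquad u\in H^1_0,\quad0\le\sigma\le1 .
\]
The other cases follow from $\|v\|_{H_D^\sigma}\le\|v\|^{1-\sigma}\|v\|_{H^1_D}^\sigma$. Now take $H=L$ in Lemma \ref{L:Fourier}. For $\eps\le1$ and $j\ge1$, \eqref{window} applies to $\phi_j$ with $\lambda=j\eps$ and $\ell=\eps$, so that
\[
\|\jx^{-\nu}\phi_j\|^2_{H_D^\sigma}\lesssim\eps(1+j\eps)^{\sigma-\frac12}\|\phi_j\|^2 .
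\]
The lemma yields
\begin{equation}\label{smooth'}
\|\jx^{-\nu}e^{-itL}\phi\|_{L^2(\R,H^\sigma_D)}\lesssim\|(1+L)^{\frac\sigma2-\frac14}\phi\|,\qquad\phi\in\DD .
\end{equation}
The case $\sigma=1/2$ is \eqref{smooth}, and Theorem \ref{T:L2} is proved. \qed

By Remark \ref{R:free}, \eqref{smooth} also holds for $-\Delta_D$, for which $P_c=1$. Its dual form is
\begin{equation}\label{dual}
\Big\|\int_{t_1}^{t_2}e^{-i\tau\Delta_D}G(\tau)\,d\tau\Big\|\lesssim\|\jx^\nu G\|_{L^2((t_1,t_2),H_D^{-1/2})} .
\end{equation}
The same is true on $\R^N$, with $\Delta$ and $H^{-1/2}(\R^N)$.

\subsection{Proof of Theorem \ref{T:LS}}\label{sub:LS}

Let $(p,q)$ and $\chi$ be as in Assumption \ref{A:S}. In the first two steps we show that
\begin{equation}\label{hom}
\|e^{-itL}P_c\phi\|_{L^pL^q}\lesssim\|P_c\phi\| .
\end{equation}
We may assume $\phi\in\DD$. Set $v=e^{-itL}\phi$ and $b(t)=\|\jx^{-\nu}v(t)\|_{H_D^{1/2}}$, so that $\|b\|_{L^2(\R)}\lesssim\|\phi\|$ by \eqref{smooth}. Fix $\theta\in C_0^\infty(\R^N)$ equal to $1$ near $K$, with $\chi\theta=\theta$.

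The operator $\jx^\nu[\Delta,\theta]\jx^\nu$ has order one and coefficients in $C_0^\infty(\Omega)$. It maps $H^1_0$ to $L^2$ and $L^2$ to $H^{-1}$, hence $H_D^{1/2}$ to $H^{-1/2}$. Here and in the next formula, $H^{-1/2}$ may denote either $H_D^{-1/2}$ or $H^{-1/2}(\R^N)$. Since $\jx^{2\nu}V$ is bounded, we get, for each $t$,
\begin{equation}\label{source}
\|\jx^\nu[\Delta,\theta]v\|_{H^{-1/2}}+\|\jx^\nu Vv\|+\|\jx^\nu\theta v\|\lesssim b(t).
\end{equation}

\noindent\emph{Step 1. Away from the obstacle.} On $\R\times\R^N$, the function $z=(1-\theta)v$ solves $(i\partial_t+\Delta)z=G:=(1-\theta)Vv-[\Delta,\theta]v$. Thus
\[
z(t)=e^{it\Delta}\big(z(0)-i\Phi(t)\big),\qquad\Phi(t)=\int_0^te^{-i\tau\Delta}G(\tau)\,d\tau .
\]
By \eqref{dual} and \eqref{source}, $\|\Phi(t_2)-\Phi(t_1)\|_{L^2(\R^N)}\lesssim\|b\|_{L^2(t_1,t_2)}$. Theorem \ref{T:free} and Lemma \ref{L:CK} give $\|z\|_{L^pL^q}\lesssim\|\phi\|$.

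\smallskip
\noindent\emph{Step 2. Near the obstacle.} With $\eta_k$ as in \eqref{sum},
\[
(i\partial_t+\Delta_D)(\eta_k\theta v)=G_k:=i\eta_k'\theta v+\eta_k\big(\theta Vv+[\Delta,\theta]v\big).
\]
As $\chi\theta=\theta$, we have for $0\le t\le1$
\[
(\eta_k\theta v)(k+t)=-i\chi e^{it\Delta_D}\int_0^te^{-i\tau\Delta_D}G_k(k+\tau)\,d\tau .
\]
Apply Lemma \ref{L:CK} on $[0,1]$ with $S(t)=\chi e^{it\Delta_D}$. By Assumption \ref{A:S}, \eqref{dual} and \eqref{source}, it gives $\|\eta_k\theta v\|_{L^pL^q}\lesssim\|b\|_{L^2(k,k+1)}$. Summing with \eqref{sum}, we obtain $\|\theta v\|_{L^pL^q}\lesssim\|\phi\|$. This proves \eqref{hom}.

\smallskip
\noindent\emph{Step 3. The source term.} The solution of \eqref{LS} satisfies
\[
P_c\varphi(t)=e^{-itL}\big(P_c\varphi_0-i\Phi(t)\big),\qquad\Phi(t)=\int_0^te^{i\tau L}P_c\psi(\tau)\,d\tau .
\]
The dual of \eqref{hom} for $(p_2,q_2)$, applied to $P_c\psi$, gives
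\[
\|\Phi(t_2)-\Phi(t_1)\|\lesssim\|P_c\psi\|_{L^{p_2'}((t_1,t_2),L^{q_2'})}.
\]
Since $p_2'<2<p_1$, the theorem follows from \eqref{hom} for $(p_1,q_1)$ and Lemma \ref{L:CK} with $X=P_cL^2$. \qed

\appendix

\section{The Christ--Kiselev lemma}\label{App:CK}

The following is a version of the lemma of \cite{ChK}. The proof is the usual dyadic one, arranged as in the embedding $V^r\subset U^p$ of \cite{KoT}.

\begin{lemma}\label{L:CK}
Let $1\le r<p\le\infty$, $I=[0,T]$ and $b\in L^r(I)$. Let $S(t)$ be a strongly continuous family of continuous linear maps from a Banach space $X$ to $L^2_{\loc}$, with $\|S(t)\phi\|_{L^p(I,L^q)}\le M\|\phi\|_X$. Suppose that $\Phi:I\to X$ satisfies $\Phi(0)=0$ and $\|\Phi(t_2)-\Phi(t_1)\|_X\le\|b\|_{L^r(t_1,t_2)}$ whenever $t_1<t_2$. Then
\[
\|S(t)\Phi(t)\|_{L^p(I,L^q)}\le C_{p,r}M\|b\|_{L^r(I)} .
\]
\end{lemma}

The constant does not depend on $T$, so the lemma also applies on both half-lines.

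\begin{proof}
Assume $M=\|b\|_{L^r(I)}=1$. By repeated bisection, cut $I$ into $2^n$ intervals on each of which $\int|b|^r=2^{-n}$. On each of these intervals, let $\Phi_n$ be equal to the value of $\Phi$ at the left endpoint. Then $\Phi_0=0$ and $\Phi_n\to\Phi$ uniformly. The difference $\Phi_n-\Phi_{n-1}$ is constant on each of the $2^n$ intervals, with norm at most $2^{-n/r}$. Therefore
\[
\|S(t)(\Phi_n-\Phi_{n-1})(t)\|_{L^p(I,L^q)}\le2^{n/p-n/r}.
\]
Sum over $n\ge1$ and use Fatou's lemma.
\end{proof}

\section{Estimates with loss of derivatives}\label{App:loss}

\begin{theorem}[{\cite[Theorem 4.2]{DY}}]
Suppose that Assumptions \ref{A:K}--\ref{A:0} hold. For $j=1,2$, let $(p_j,q_j,\gamma_j)\in(2,\infty]\times[2,\infty)\times[0,\frac12)$ satisfy
\[
\frac N2-\gamma_j\le\frac2{p_j}+\frac N{q_j}\le\frac N2,\qquad
\|\chi_je^{it\Delta_D}\phi\|_{L^{p_j}([0,1],L^{q_j})}\lesssim\|\phi\|_{H_D^{\gamma_j}},
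\]
for some $\chi_j\in C_0^\infty(\R^N)$ equal to $1$ near $K$. Let $\beta=(\gamma_1+\gamma_2)/2$. Then the solutions of \eqref{LS} satisfy
\[
\|P_c\varphi\|_{L^{p_1}L^{q_1}}\lesssim\|P_c\varphi_0\|_{H_D^{\gamma_1}}+\|(1-\Delta_D)^\beta P_c\psi\|_{L^{p_2'}L^{q_2'}} .
\]
\end{theorem}

\begin{proof}
Let $A_0=1-\Delta_D$ and $A_V=L+1+\|V\|_\infty$. Their quadratic forms are equivalent, so $\|A_V^{\sigma/2}\cdot\|$ is an equivalent norm on $H_D^\sigma$ for $|\sigma|\le1$. Let $(p,q,\gamma)$ be one of the two triples. We repeat Subsection \ref{sub:LS} with $b(t)=\|\jx^{-\nu}v(t)\|_{H_D^{\gamma+1/2}}$ and the following changes.
\begin{itemize}
\item Estimate \eqref{smooth'} with $\sigma=\frac12+\gamma$ gives $\|b\|_{L^2}\lesssim\|\phi\|_{H_D^\gamma}$.
\item Estimate \eqref{smooth'} with $\sigma=\frac12-\gamma$, for the two flows without potential, gives \eqref{dual} with $H^\gamma$ on the left and $H^{\gamma-1/2}$ on the right.
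\item The same interpolation gives \eqref{source} with $H^{\gamma-1/2}$, a space that contains $L^2$, and also $\|(1-\theta)\phi\|_{H^\gamma(\R^N)}\lesssim\|\phi\|_{H_D^\gamma}$.
\item By Theorem \ref{T:free} and Sobolev's embedding, $e^{it\Delta}$ maps $H^\gamma(\R^N)$ to $L^pL^q$.
\end{itemize}
Steps 1 and 2 then yield $\|e^{-itL}P_c\phi\|_{L^pL^q}\lesssim\|A_V^{\gamma/2}P_c\phi\|$. In Step 3, apply the dual of this estimate for the second triple to $A_V^\beta P_c\psi$, and use Lemma \ref{L:CK} with $X=P_cH_D^{\gamma_1}$. This gives the theorem with $A_V^\beta$ in place of $A_0^\beta$.

It remains to check that $\|A_V^\beta g\|_{L^r}\lesssim\|A_0^\beta g\|_{L^r}$ for $r=q_2'$ and $0<\beta<\frac12$. By the maximum principle, $(\tau+A_0)^{-1}$ and $(\tau+A_V)^{-1}$ have norm at most $(1+\tau)^{-1}$ on $L^r$ for $\tau\ge0$. Also, $A_V-A_0$ is multiplication by a bounded function. Hence the operators
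\begin{align*}
A_0^{-\beta}&=\frac{\sin\pi\beta}\pi\int_0^\infty\tau^{-\beta}(\tau+A_0)^{-1}\,d\tau,\\
A_V^\beta-A_0^\beta&=\frac{\sin\pi\beta}\pi\int_0^\infty\tau^\beta(\tau+A_0)^{-1}(A_V-A_0)(\tau+A_V)^{-1}\,d\tau
\end{align*}
are bounded on $L^r$, and so is $A_V^\beta A_0^{-\beta}=1+(A_V^\beta-A_0^\beta)A_0^{-\beta}$.
\end{proof}

\end{document}
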